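\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\up}{{\underline p}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Maximal Fej\'er Operator on Variable Hardy Spaces]
{The Maximal Fej\'er Operator on Variable Martingale Hardy Spaces: Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pp$ be a dyadically log-H\"older continuous exponent on $[0,1)$. Jiao, Weisz, Wu and Zhou proved that the maximal Walsh--Fej\'er operator $\sigma_*$ is bounded on $H_\pp$ and $H_{\pp,q}$ if $p_->1/2$ and $1/p_--1/p_+<1$. We find the exact range. The operator $\sigma_*$ maps $H_\pp$ boundedly into $L_\pp$ if and only if $p_->1/2$ and a change of one binary digit of $x$ changes $1/p(x)$ by at most $1$. For the weak type inequality, $p_->1/2$ is replaced by $p_-\ge1/2$. For $H_{\pp,q}$ we also give a necessary and sufficient condition, which in the critical case depends on $q$. Finally, without any regularity of $\pp$, we characterize the boundedness of $\sigma_*$ on $H_\pp$ by two inequalities for positive operators. These can hold even if the Doob maximal operator is unbounded on every $L_{\pp/t}$.
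\end{abstract}

\maketitle

\section{Introduction}

Let $\pp$ be a variable exponent on $\Omega=[0,1)$, that is, a measurable function whose essential infimum $p_-$ and supremum $p_+$ satisfy $0<p_-\le p_+<\infty$. The variable Hardy space $H_\pp$ consists of the dyadic martingales whose maximal function lies in $L_\pp$. Using the Lorentz space $L_{\pp,q}$ instead, one obtains $H_{\pp,q}$. We study on these spaces the operators
$$
\sigma_*f=\sup_{n\ge1}|\sigma_nf|,\qquad \sigma^\#f=\sup_{n\ge0}|\sigma_{2^n}f|,
$$
where $\sigma_nf$ are the Fej\'er means of the Walsh--Fourier series of $f$.

For constant exponents the picture is complete. Fujii \cite{Fu} proved that $\sigma_*$ is bounded from $H_1$ to $L_1$. Weisz \cite{W96} extended this to $p>1/2$, and he obtained a weak type inequality for $p=1/2$ in \cite{W04}. The strong inequality fails for $p\le1/2$; see \cite{Si,BGG}.

Variable exponents were treated by Jiao, Weisz, Wu and Zhou \cite{JWWZ} under the dyadic log-H\"older condition
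\begin{equation}\label{log}
|I|^{p_-(I)-p_+(I)}\le C\qquad\text{for all dyadic intervals } I.
\end{equation}
They showed that $\sigma_*$ is bounded from $H_\pp$ to $L_\pp$ and from $H_{\pp,q}$ to $L_{\pp,q}$ if $p_->1/2$ and
\begin{equation}\label{old}
\frac1{p_-}-\frac1{p_+}<1,
\end{equation}
and that \eqref{old} suffices for $\sigma^\#$. They also gave counterexamples for certain exponents violating \eqref{old}. Sufficient conditions were later obtained for Ces\`aro and Riesz means \cite{SzW}, for more general dyadic maximal operators \cite{W21}, for Musielak--Orlicz Hardy spaces \cite{XWYJ,WXY} and for Hardy--Lorentz--Karamata spaces \cite{HDLW}. Recently Kopaliani, Shalukhina and Tephnadze \cite{KST} proved that, for $p_-\ge1$, the operators $\sigma_n$ are uniformly bounded on $L_\pp$ exactly when $\pp$ satisfies the dyadic Muckenhoupt condition. For the Hardy spaces we know of no earlier necessary and sufficient condition.

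In this paper we show that the quantity which matters is not the oscillation in \eqref{old}, but
$$
\Delta:=\sup_{j\ge0}\ \operatorname*{ess\,sup}_{x\in\Omega}\left|\frac1{p(x)}-\frac1{p(x\dotplus2^{-j-1})}\right|,
$$
where $\dotplus$ is the dyadic addition. Under \eqref{log}, Theorems \ref{strong} and \ref{weak} give the following equivalences for boundedness:
\begin{align*}
\sigma_*:H_\pp\to L_\pp\quad&\Longleftrightarrow\quad p_->1/2\ \text{ and }\ \Delta\le1,\\
\sigma_*:H_\pp\to L_{\pp,\infty}\quad&\Longleftrightarrow\quad p_-\ge1/2\ \text{ and }\ \Delta\le1,\\
\sigma^\#:H_\pp\to L_\pp\quad&\Longleftrightarrow\quad \Delta\le1.
\end{align*}
Thus the critical value is allowed, and $1/p_--1/p_+$ can be arbitrarily close to $2$ for $\sigma_*$. Theorem \ref{lorentz} settles the Hardy--Lorentz spaces for every $0<q\le\infty$. If $\Delta<1$, the index $q$ plays no role. If $\Delta=1$, a covering condition depending on $q$ appears. For instance, there is an exponent for which $\sigma_*$ is bounded on $H_{\pp,q}$ precisely when $2/3\le q\le8/5$.

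We also remove \eqref{log}. For an arbitrary exponent, Theorem \ref{general} shows that $\sigma_*$ is bounded from $H_\pp$ to $L_\pp$ if and only if $\sigma^\#$ is bounded and a Boyd type index is less than $1$. In this generality the criterion consists of norm inequalities for positive operators; we do not claim a pointwise condition on $\pp$. It applies to exponents for which the Doob inequality fails on every $L_{\pp/t}$ (Example \ref{nodoob}).

Instead of atomic decompositions and duality, we use a two-sided pointwise comparison of $\sigma_*$ with positive operators on adapted sequences. The index criterion is in the spirit of the theorem of Lerner and P\'erez \cite{LP} on the Hardy--Littlewood operator. For the weak type inequality we borrow Hedberg's splitting \cite{He} and the truncation argument of Stein, Taibleson and Weiss \cite{STW}.

Section \ref{s2} collects notation and preliminary facts. Arbitrary exponents are considered in Section \ref{s3}. Sections \ref{s4} and \ref{s5} deal with $H_\pp$ and $H_{\pp,q}$ under \eqref{log}.

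We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\pp$, $q$ and fixed parameters, and $A\approx B$ if also $B\lesssim A$. The Lebesgue measure and the indicator of $E$ are $|E|$ and $\chi_E$, and $t_+=\max(t,0)$ for real $t$.

\section{Preliminaries}\label{s2}

\subsection{Variable Lebesgue, Lorentz and Hardy spaces}
Let $p_-(E)$ and $p_+(E)$ be the essential bounds of $\pp$ on $E$, and put
$$
a(x)=1/p(x),\qquad a_-=1/p_+,\qquad a_+=1/p_-,\qquad \up=\min(p_-,1).
$$
Let $\rho(h)=\int_\Omega|h|^{p(x)}dx$ and $\|h\|_\pp=\inf\{\lambda>0:\rho(h/\lambda)\le1\}$. The functional $\|\cdot\|_\pp^\up$ is subadditive. For $0<q\le\infty$ we use the discrete form of the Lorentz quasi-norm,
$$
\|h\|_{\pp,q}=\big\|\big(2^k\|\chi_{\{|h|>2^k\}}\|_\pp\big)_{k\in\mathbb Z}\big\|_{\ell_q};
$$
see \cite[Section 2]{JWWZ}. The letter $X$ always stands for $L_\pp$ or $L_{\pp,q}$. We have $X\subset L_{\pp,\infty}$ continuously and $\|\chi_E\|_X\approx\|\chi_E\|_\pp$. By the Aoki--Rolewicz theorem and monotone convergence, $\|\sum_{k\ge0}|h_k|\|_X\lesssim\sup_k2^{\delta k}\|h_k\|_X$ for each $\delta>0$. For arbitrary measurable sets $E_m$,
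\begin{equation}\label{levels}
\Big\|\sup_{m\in\mathbb Z}2^m\chi_{E_m}\Big\|_{\pp,q}\lesssim\big\|\big(2^m\|\chi_{E_m}\|_\pp\big)_m\big\|_{\ell_q}.
\end{equation}
Indeed, the level set at height $2^k$ is $\bigcup_{m>k}E_m$, and convolution with a geometrically decreasing sequence is bounded on $\ell_{q/\up}$.

A dyadic interval of length $2^{-n}$ has \emph{rank} $n$, and $I_n(x)$ is the one containing $x$. These intervals generate the $\sigma$-algebra $\F_n$, with conditional expectation $\E_n$. For a martingale $f=(f_n)_{n\ge0}$ let $Mf=\sup_n|f_n|$. The space $H_X$, that is, $H_\pp$ or $H_{\pp,q}$, is defined by the quasi-norm $\|Mf\|_X$.

\subsection{Fej\'er means of Walsh--Fourier series}
Put $e_j=2^{-j-1}$, $\tau_jh(x)=h(x\dotplus e_j)$ and $I^j=I\dotplus e_j$. The map $x\mapsto x\dotplus e_j$ changes one binary digit. It preserves the measure and every dyadic interval of rank at most $j$, and $\tau_j$ commutes with all $\E_n$.

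Let $r_n$ be the Rademacher functions, $s_mf$ the partial sums of the Walsh--Paley series, and $\sigma_mf=\frac1m\sum_{k=1}^ms_kf$. Their kernels are denoted by $D_m$ and $K_m$. The classical formula for $K_{2^n}$ (see \cite[Chapter 1]{SWS}) reads
\begin{equation}\label{K2n}
\sigma_{2^n}f=\frac{1+2^{-n}}2f_n+\sum_{j=0}^{n-1}2^{j-n-1}\tau_jf_n.
\end{equation}
In particular, $\sigma_{2^n}h\ge\frac12\E_nh$ for $h\ge0$. If $f_{n+1}-f_n=r_nh$ with an $\F_n$-measurable $h$, then $s_{2^n+k}f=f_n+r_ns_kh$ for $k\le2^n$. Hence
\begin{equation}\label{rec}
(2^n+m)\sigma_{2^n+m}f=2^n\sigma_{2^n}f+mf_n+r_n\,m\sigma_mh\qquad(1\le m\le2^n).
\end{equation}
Iterating the same identity for the kernels and using $D_{2^n}\le2K_{2^n}$ gives the known bound $m|K_m|\le3\sum_{i<N}2^iK_{2^i}$ for $m<2^N$. Since $\sigma_mf=\sigma_mf_N$ for such $m$,
\begin{equation}\label{upper}
\sigma_*f\le6\sup_{N\ge1}\sum_{i=0}^{N-1}2^{i-N}\sigma_{2^i}|f_N|.
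\end{equation}

\subsection{The log-H\"older condition}
Whenever \eqref{log} is assumed, we replace $\pp$ by $\lim_n\E_np$, which exists everywhere and equals $\pp$ a.e. Then there is a constant $\Lambda\ge1$ such that
\begin{equation}\label{osc}
|p(x)-p(y)|+|a(x)-a(y)|\le\frac\Lambda{n+1}\qquad(y\in I_n(x)).
\end{equation}
The essential supremum in the definition of $\Delta$ becomes a supremum, and $|a-\tau_ja|\le\Lambda/(j+1)$. We fix an integer $j_0\ge4\Lambda$. By \eqref{osc}, for a dyadic interval $I$ and $x,y\in I$,
\begin{equation}\label{freeze}
\lambda^{p(x)}\approx\lambda^{p(y)}\quad\text{and}\quad\lambda^{a(x)}\approx\lambda^{a(y)}\qquad\text{if }1\le\lambda\le C|I|^{-C}.
\end{equation}
In particular, $\|\chi_I\|_\pp\approx|I|^{a(x)}$ for $x\in I$.

\begin{lemma}\label{union}
Assume \eqref{log}. Let $I_\nu$ be dyadic intervals with union $E$, let $\alpha_\nu$ be a value of $a$ on $I_\nu$, and put $\Sigma(\lambda)=\sum_\nu(\lambda|I_\nu|^{\alpha_\nu})^{1/\alpha_\nu}$. If $\Sigma(\lambda)\lesssim1$, then $\lambda\|\chi_E\|_\pp\lesssim1$. If the intervals are disjoint, then $\Sigma(1/\|\chi_E\|_\pp)\lesssim1$.
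\end{lemma}

\begin{proof}
Since $\|\chi_E\|_\pp\le1$, only $\lambda\ge1$ has to be considered. In both assertions $\lambda^{p_-}|I_\nu|\lesssim1$ for every $\nu$. So \eqref{freeze} gives $\int_{I_\nu}\lambda^{p(x)}dx\approx|I_\nu|\lambda^{1/\alpha_\nu}$, and we sum over $\nu$.
\end{proof}

We need one result from \cite[Section 2.4]{JWWZ}.

\begin{lemma}\label{doob}
If \eqref{log} holds and $p_->1$, then $h\mapsto Mh=\sup_n|\E_nh|$ is bounded on $L_\pp$ and on $L_{\pp,q}$ for $0<q\le\infty$.
\end{lemma}

\section{The maximal Fej\'er operator for arbitrary exponents}\label{s3}

Condition \eqref{log} is not assumed in this section.

\subsection{The operators $T$ and $A_k$}
Let $\G$ be the set of sequences $g=(g_n)_{n\ge0}$ of nonnegative, finite, $\F_n$-measurable functions. Write $g^*=\sup_ng_n$ and $\|g\|_X=\|g^*\|_X$, and define
$$
Tg=\sup_n\sigma_{2^n}g_n,\qquad A_kg=(\E_ng_{n+k})_{n\ge0},\qquad Qg=\sup_{k\ge0}2^{-k}(A_kg)^*.
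$$
Then $A_k$ maps $\G$ to itself and $A_kA_l=A_{k+l}$. Let $\|A_k\|_X$ be the best constant in $\|A_kg\|_X\le C\|g\|_X$. We call $T$ \emph{bounded on $X$} if $\|Tg\|_X\lesssim\|g\|_X$ for all $g\in\G$.

\begin{lemma}\label{compare}
{\rm(i)} If $f$ is a martingale and $g=(|f_n|)_n$, then
$$
\sigma^\#f\le Tg,\qquad\sigma_*f\le6\sum_{k\ge1}2^{-k}T(A_kg).
$$
{\rm(ii)} For each $g\in\G$ there is a martingale $f$ such that
$$
Mf\le g^*,\qquad Tg\le6\sigma^\#f+3g^*,\qquad Qg\le12\sigma_*f+6g^*.
$$
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{K2n} and \eqref{upper}. For (ii), put
$$
G_n=\max_{i\le n}g_i,\qquad G_{-1}=0,\qquad h_n=G_n-G_{n-1},\qquad f_n=\sum_{\nu<n}r_\nu h_\nu.
$$
Then $f$ is a martingale and $Mf\le g^*$. With $R=3\sigma_*f+g^*$, identity \eqref{rec} gives
$$
2^i\sigma_{2^i}h_\nu\le(2^\nu+2^i)|\sigma_{2^\nu+2^i}f|+2^\nu|\sigma_{2^\nu}f|+2^i|f_\nu|\le2^\nu R\qquad(i\le\nu).
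$$
Since $s_mh_\nu=h_\nu$ for $m\ge2^\nu$, we also have
$$
2^i\sigma_{2^i}h_\nu=2^\nu\sigma_{2^\nu}h_\nu+(2^i-2^\nu)h_\nu\le2^\nu R+2^ih_\nu\qquad(i>\nu).
$$
Now $g_n\le\sum_{\nu\le n}h_\nu\le g^*$ and $\sigma_{2^i}$ is positive. Summing over $\nu\le n$ yields
$$
\tfrac12\,2^{i-n}\E_ig_n\le2^{i-n}\sigma_{2^i}g_n\le2R+g^*\qquad(i\le n).
$$
This is the estimate for $Qg$. When $i=n$, only means of $f$ whose order is a power of $2$ have been used. This gives the estimate for $Tg$.
\end{proof}

The main step is the following self-improvement property.

\begin{lemma}\label{self}
If $\|Qg\|_\pp\le B\|g\|_\pp$ for all $g\in\G$, then $\|A_k\|_\pp<2^k$ for some $k\ge1$.
\end{lemma}

\begin{proof}
All norms are taken in $L_\pp$. Note that $\|A_l\|\le B2^l$ for every $l$. Let $1\le s<k$ be integers to be chosen. Suppose first that $\|g\|\le1$ and that $g_N=0$ for $N$ outside one residue class modulo $k$. Choose $l(n)\in\{0,\dots,k-1\}$ so that $n+l(n)$ lies in this class, and put
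$$
u_n=2^{-l(n)}\E_ng_{n+l(n)},\qquad u_n^*=\max_{i\le n}u_i,\qquad v_n=u^*_{n+s}-u^*_n.
$$
Then $u^*\le Qg$, so $\|u^*\|\le B$. Moreover, $\sum_nv_n\le su^*$. For $0\le l<k$, the $n$th term of $2^{-l}A_lg$ is $u_n$ if $l(n)=l$, and $0$ otherwise. If $l(n)\ge s$, then
$$
u_n=2^{-s}\E_nu_{n+s}\le2^{-s}\E_nv_n+2^{-s}u_n^*.
$$
Let $V_l=\sum_{l(n)=l}v_n$. Since $v_n$ is $\F_{n+s}$-measurable, we may apply $\|A_s\|\le B2^s$ to the sequence whose $(n+s)$th term is $v_n$ when $l(n)=l$ and whose other terms vanish. We obtain
\begin{equation}\label{mid}
2^{-l}\|A_lg\|\le2^{1/\up}B\big(\|V_l\|+2^{-s}\big)\qquad(s\le l<k).
\end{equation}
The functions $\theta_l=V_l/(su^*)$, with $0/0=0$, have sum at most $1$. By concavity,
$$
\frac1{k-s}\sum_{l=s}^{k-1}\rho\Big(\frac{V_l}{sB}\Big)
\le\int_\Omega\frac1{k-s}\sum_{l=s}^{k-1}\theta_l^{\up}\,\Big(\frac{u^*}B\Big)^{p(x)}dx\le(k-s)^{-\up}.
$$
Hence $\|V_l\|\le sB(k-s)^{-\up/p_+}$ for some $l\in[s,k)$. For this $l$, the identity $A_k=A_{k-l}A_l$ and \eqref{mid} give
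$$
2^{-k}\|A_kg\|\le2^{1/\up}B^2\big(sB(k-s)^{-\up/p_+}+2^{-s}\big).
$$
Choose first $s$ and then $k$ so that the right hand side is at most $1/2$.

The sequence $A_kg$ is supported in the same residue class as $g$. Therefore we can iterate and get $\|A_{km}g\|\le2^{(k-1)m}$. An arbitrary element of $\G$ is a sum of $k$ sequences of this type, so $\|A_{km}\|\le k^{1/\up}2^{(k-1)m}$. This is less than $2^{km}$ for large $m$.
\end{proof}

\subsection{The boundedness criterion}

\begin{theorem}\label{general}
Let $\pp$ be any exponent with $0<p_-\le p_+<\infty$.
\begin{enumerate}
\item[(a)] $\sigma^\#$ is bounded from $H_\pp$ to $L_\pp$ if and only if $T$ is bounded on $L_\pp$.
\item[(b)] $\sigma_*$ is bounded from $H_\pp$ to $L_\pp$ if and only if $T$ is bounded on $L_\pp$ and
\begin{equation}\label{index}
\inf_{k\ge1}\frac1k\log_2\|A_k\|_\pp<1.
\end{equation}
\end{enumerate}
Part {\rm(a)} and the sufficiency in {\rm(b)} also hold for $H_{\pp,q}$ and $L_{\pp,q}$, with \eqref{index} taken in $L_{\pp,q}$.
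\end{theorem}

\begin{proof}
Part (a) is immediate from Lemma \ref{compare}. The necessity in (b) follows from (a), Lemma \ref{compare}(ii) and Lemma \ref{self}.

Conversely, \eqref{K2n} gives
$$
\E_ng_{n+1}=\tfrac12(g_{n+1}+\tau_ng_{n+1})\le2\sigma_{2^{n+1}}g_{n+1}.
$$
So $\|A_1\|_X<\infty$ if $T$ is bounded on $X$. Since $\|A_k\|_X$ is submultiplicative, \eqref{index} implies $\|A_k\|_X\lesssim2^{(1-\delta)k}$ for some $\delta>0$. Now apply Lemma \ref{compare}(i).
\end{proof}

To estimate $T$, we introduce
$$
W_lg=\sup_{n\ge l}\tau_{n-l}g_n\qquad(l\ge1).
$$
By \eqref{K2n}, $Tg\le g^*+\sum_{l\ge1}2^{-l}W_lg$. Let $\I(\lambda)$ be the family of maximal dyadic intervals $I$ such that $g_n>\lambda$ on $I$, where $n$ is the rank of $I$. These intervals are disjoint, and their union is $\{g^*>\lambda\}$. If $\tau_{n-l}g_n(x)>\lambda$, then $x\dotplus e_{n-l}$ lies in some $I\in\I(\lambda)$ of rank $m\le n$. Thus $x\in I^j$ with $j=n-l\ge m-l$, and $I^j=I$ when $j\ge m$. This gives the covering familiar from shifted maximal functions:
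\begin{equation}\label{cover}
\{\max(g^*,W_lg)>\lambda\}\subset\bigcup_{I\in\I(\lambda)}\Big(I\cup\bigcup_{(m-l)_+\le j<m}I^j\Big),\qquad m=\operatorname{rank}I.
\end{equation}
In particular,
\begin{equation}\label{L1}
\int_\Omega W_lg\,dx\le(l+1)\int_\Omega g^*\,dx.
\end{equation}

\begin{example}\label{nodoob}
Let $\phi(t)=\max(-1,\min(t,1))$ and
$$
p=4+\phi\Big(\sum_{j\ge0}\frac{r_j}{2j+2}\Big).
$$
Then $\sigma_*$ is bounded from $H_\pp$ to $L_\pp$, but $M$ is unbounded on $L_{\pp/t}$ for every $t>0$.

Indeed, $3\le p\le5$ and $|p-\tau_jp|\le1/(j+1)$. Let $\rho(g^*)\le1$, $\lambda\ge1$ and $d\mu_\lambda=p(x)\lambda^{p(x)-1}dx$. If $I\in\I(\lambda)$ has rank $m$, then $\lambda^3\le2^m$. For $j\ge(m-l)_+$ we have $m\le l(j+1)$, and so $\mu_\lambda(I^j)\le\frac53\,2^{l/3}\mu_\lambda(I)$. Integrating \eqref{cover} over $\lambda\ge1$ gives
$$
\rho\big(\max(g^*,W_lg)\big)\le1+\Big(1+\frac53\,l\,2^{l/3}\Big)\int_1^\infty\mu_\lambda(g^*>\lambda)\,d\lambda\le2+\frac53\,l\,2^{l/3}.
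$$
Hence $T$ is bounded on $L_\pp$. For $l=1$ the right hand side is less than $8$. Since $(A_1g)^*\le\max(g^*,W_1g)$ and $p_-\ge3$, we get $\|A_1\|_\pp<2$. So Theorem \ref{general} applies.

Next, let $I$ be the interval of rank $n$ on which $r_j=(-1)^j$ for all $j<n$. Put $p_n=4+\sum_{j<n}(-1)^j/(2j+2)$, so that $p_n\in[4,9/2]$. The remainder of the series has variance asymptotic to $1/(4n)$. By the central limit theorem, there is $c>0$ such that, for large $n$, both sets
$$
E_\pm=\{x\in I:\pm(p(x)-p_n)\ge n^{-1/2}\}
$$
have measure at least $c|I|$. Thus $M\chi_{E_-}\ge c\chi_{E_+}$, whereas
$$
\frac{\|\chi_{E_+}\|_\pp}{\|\chi_{E_-}\|_\pp}\ge\frac{(c|I|)^{1/(p_n+n^{-1/2})}}{|I|^{1/(p_n-n^{-1/2})}}\longrightarrow\infty.
$$
Since $\|\chi_E\|_{\pp/t}=\|\chi_E\|_\pp^t$, the claim about $M$ follows.
\end{example}

\section{The maximal Fej\'er operator on $H_\pp$}\label{s4}

From now on we assume \eqref{log}.

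\subsection{Estimates for the positive operators}
Put
$$
R_jg=\sup_{n\ge0}2^{-n}\tau_jg_n,\qquad W'_lg=\sup_{n\ge l+j_0}\tau_{n-l}g_n.
$$
It follows from \eqref{K2n} that
\begin{equation}\label{split}
R_jg\le2Tg,\qquad Tg\le g^*+\sum_{j<j_0}2^jR_jg+\sum_{l\ge1}2^{-l}W_l'g.
\end{equation}

\begin{lemma}\label{point}
If $g\in\G$ and $\|g\|_\pp\le1$, then there is $v\in\G$ with $\int_\Omega v^*dx\lesssim1$ such that, for all $n$, $j$ and $x$,
\begin{equation}\label{key}
\tau_jg_n(x)\lesssim2^{n(\tau_ja(x)-a(x))_+}\big(\tau_jv_n(x)\big)^{a(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_n(y)=(1+g_n(y))^{p_-(I_n(y))}$. Then $v^*\le(1+g^*)^{\pp}$ a.e., so $\int v^*\lesssim1$. As $v_n$ is constant on intervals of rank $n$, we have $1\le v_n\lesssim2^n$. By \eqref{freeze}, $g_n(y)\lesssim v_n(y)^{a(y)}$. Take $y=x\dotplus e_j$ and use $v_n(y)^{a(y)-a(x)}\lesssim2^{n(a(y)-a(x))_+}$.
\end{proof}

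\begin{lemma}\label{reduce}
{\rm(i)} $T$ is bounded on $X$ if and only if the operators $R_j$, $j<j_0$, are bounded on $X$.

{\rm(ii)} If $p_->1/2$, then $\|A_k\|_X<2^k$ for large $k$.
\end{lemma}

\begin{proof}
(i) If $j=n-l\ge j_0$, then $n|\tau_ja-a|\le n\Lambda/(j+1)\le\Lambda+l/4$. So, for $\|g\|_\pp\le1$, \eqref{key} gives $W_l'g\lesssim2^{l/4}(W_lv)^{a(\cdot)}$. By \eqref{L1},
$$
\|W_l'g\|_\pp\lesssim2^{l/4}(l+1)^{a_+}\|g\|_\pp.
$$
The indicator of $\{W_l'g>\lambda\}$ is the image under $W_l'$ of the sequence $(\chi_{\{g_n>\lambda\}})_n$. Therefore the same estimate holds in $L_{\pp,q}$. Now use \eqref{split}.

(ii) If $h\ge0$ is $\F_{n+k}$-measurable and $0<t\le1$, the inclusion $\ell_t\subset\ell_1$ gives
\begin{equation}\label{lt}
\E_nh\le2^{k(1/t-1)}(\E_nh^t)^{1/t}.
\end{equation}
Take $1/2<t<\up$. Then $(A_kg)^*\le2^{k(1/t-1)}\big(M((g^*)^t)\big)^{1/t}$. Lemma \ref{doob}, applied in $L_{\pp/t}$ or $L_{\pp/t,q/t}$, shows that $\|A_k\|_X\lesssim2^{k(1/t-1)}$.
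\end{proof}

For a dyadic interval $I$ of rank $n$, let $g^I\in\G$ have $n$th term $\chi_I$ and all other terms $0$.

\begin{lemma}\label{nec}
{\rm(i)} If $\sigma^\#$ is bounded from $H_X$ to $L_{\pp,\infty}$, then $\Delta\le1$.

{\rm(ii)} If $\sigma_*$ is bounded from $H_X$ to $L_{\pp,\infty}$, then $p_-\ge1/2$.

{\rm(iii)} If $\sigma_*$ is bounded from $H_X$ to $X$, then $p_->1/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{compare}(ii), the assumed bound passes to $T$ in case (i), and to $Q$ in cases (ii) and (iii).

(i) For $I=I_n(x)$ we have $2Tg^I\ge R_jg^I=2^{-n}\chi_{I^j}$. Hence $2^{-n-na(x\dotplus e_j)}\lesssim2^{-na(x)}$. Letting $n\to\infty$, we get $a(x)-a(x\dotplus e_j)\le1$. The roles of the two points can be exchanged.

(ii) If $I\subset J$ have ranks $n$ and $i$, then
\begin{equation}\label{tail}
Qg^I\ge4^{i-n}\chi_J.
\end{equation}
Taking $I=I_{2i}(x)$ gives $4^{-i}2^{-ia(x)}\lesssim2^{-2ia(x)}$. Thus $a(x)\le2$.

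(iii) It remains to exclude $p_-=1/2$. In that case, for each $n$ there is an interval $I$ of rank $n$ with $p_-(I)=1/2$. Its ancestor $J_i$ of rank $i\le n$ satisfies $\|\chi_{J_i}\|_\pp\approx4^{-i}$. The sequence $g=4^ng^I$ has $\|g\|_X\approx1$, and $Qg\ge\max_{i\le n}4^i\chi_{J_i}$ by \eqref{tail}. Hence $\rho(Qg)\gtrsim n$ and $\|Qg\|_{\pp,q}\gtrsim n^{1/q}$. This is a contradiction unless $X=L_{\pp,\infty}$.

For that space, take $n=2^{l+1}$ and divide $I$ into $2^l$ intervals of rank $n+l$. In the $\nu$th of them choose an interval $I_\nu$ of rank $n_\nu=n+l+\nu\le2n$. By \eqref{osc}, $\|\chi_{I_\nu}\|_\pp\approx4^{-n_\nu}$. So $g=\sum_\nu4^{n_\nu}g^{I_\nu}$ satisfies $\|g\|_{\pp,\infty}\lesssim1$ by \eqref{levels}. However, \eqref{tail} gives $Qg\ge4^{n+l}\chi_I$, and the quasi-norm of this function is $\approx4^l$.
\end{proof}

\subsection{The strong type inequality}

\begin{theorem}\label{strong}
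Let $\pp$ satisfy \eqref{log}.
\begin{enumerate}
\item[(a)] $\sigma^\#$ is bounded from $H_\pp$ to $L_\pp$ if and only if $\Delta\le1$.
\item[(b)] $\sigma_*$ is bounded from $H_\pp$ to $L_\pp$ if and only if $p_->1/2$ and $\Delta\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma \ref{nec}. If $\Delta\le1$ and $\|g\|_\pp\le1$, then \eqref{key} gives $R_jg\lesssim(\tau_jv^*)^{a(\cdot)}$. Hence $\rho(R_jg)\lesssim\int v^*\lesssim1$. Lemma \ref{reduce} and Theorem \ref{general} complete the proof.
\end{proof}

\begin{corollary}
Assume \eqref{log}, $p_->1/2$ and $\Delta\le1$. Then $\sigma_nf$ converges in $L_\pp$ for every $f\in H_\pp$.
\end{corollary}

\begin{proof}
Since $f\in H_{p_-}$, the means converge a.e.\ by the constant exponent case of \cite[Section 5.4]{JWWZ}. They are dominated by $\sigma_*f\in L_\pp$.
\end{proof}

\begin{remark}
Clearly $\Delta\le1/p_--1/p_+$, and the inequality can be strict. For $1/p(x)=\delta+(2-2\delta)x$ with $0<\delta<1$, we have $p_->1/2$ and $\Delta=1-\delta$, while $1/p_--1/p_+=2-2\delta$. So \eqref{old} is not necessary, even with $\le$ in place of $<$. The counterexamples in \cite[Section 5.4]{JWWZ} correspond to a failure of $\Delta\le1$ at $x=0$, $j=0$.
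\end{remark}

\subsection{The weak type inequality}

\begin{theorem}\label{weak}
Let $\pp$ satisfy \eqref{log}. Then $\sigma_*$ is bounded from $H_\pp$ to $L_{\pp,\infty}$ if and only if $p_-\ge1/2$ and $\Delta\le1$.
\end{theorem}

\begin{proof}
Necessity is contained in Lemma \ref{nec}. For sufficiency, let $\rho(Mf)\le1$ and $g=(|f_n|)_n$. By \eqref{K2n} and \eqref{upper}, $\sigma_*f\le6(F_1+F_2)$, where
$$
F_1=\sup_N\sum_{\substack{j\le i\le N\\ j<j_0}}2^{j-N}\tau_j\E_ig_N,\qquad
F_2=\sup_N\sum_{j_0\le j\le i\le N}2^{j-N}\tau_j\E_ig_N.
$$
It suffices to prove that $\int_{\{F_\nu>C\lambda\}}\lambda^{p(x)}dx\lesssim1$ for $\nu=1,2$ and $\lambda\ge1$, with a fixed $C$.

\smallskip\noindent\textbf{Step 1: estimate for $F_1$.}
Put $V=(1+g^*)^{\pp}$. Then $\int V\lesssim1$ and $1\le\E_iV\lesssim2^i$. Apply \eqref{lt} with $t=1/2$, then Jensen's inequality with the exponent $2p_-(I_i(y))\ge1$, and then \eqref{freeze}. This gives
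$$
2^{-N}\E_ig_N(y)\le2^{-i}\big(\E_ig_N^{1/2}(y)\big)^2\lesssim2^{-i}\big(\E_iV(y)\big)^{a(y)}.
$$
For $y=x\dotplus e_j$ we have $a(y)\le1+a(x)$. Therefore
$$
F_1(x)\lesssim\sum_{j<j_0}\sum_{i\ge0}2^{-i}\min\big(2^i,M(\tau_jV)(x)\big)^{1+a(x)}\lesssim\sum_{j<j_0}\big(M(\tau_jV)(x)\big)^{a(x)}.
$$
The set $\{M(\tau_jV)>\lambda^{\pp}\}$ is covered by the maximal dyadic intervals $I$ with $\int_I\tau_jV>|I|\lambda^{p_-(I)}$. For these, $\lambda^{p_-}\lesssim|I|^{-1}$, so $\int_I\lambda^{p(x)}dx\lesssim\int_I\tau_jV$ by \eqref{freeze}. Summing over $I$ and $j<j_0$ proves the estimate for $F_1$.

\smallskip\noindent\textbf{Step 2: estimate for $F_2$.}
We have
$$
g_N\le2\lambda+\sum_{2^k>\lambda}2^{k+1}\sum_{\substack{I\in\I(2^k)\\ \operatorname{rank}I\le N}}\chi_I.
$$
Let $I$ have rank $n\le N$. For $j\le i\le n$, let $I^{j,i}$ be the translate by $e_j$ of the ancestor of $I$ of rank $i$. Separating the cases $i\le n$, $j<n<i$ and $j\ge n$, we find
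$$
\sum_{j_0\le j\le i\le N}2^{j-N}\tau_j\E_i\chi_I\le4\Phi_I,\qquad
\Phi_I:=\chi_I+\sum_{j_0\le j\le i\le n}2^{i+j-2n}\chi_{I^{j,i}}.
$$
Consequently,
$$
\chi_{\{F_2>16\lambda\}}\le\sum_{2^k>\lambda}\ \sum_{I\in\I(2^k)}\min(1,2^k\Phi_I/\lambda).
$$
Since $\sum_k\int_{\{g^*>2^k\}}2^{kp(x)}dx\lesssim\rho(g^*)\le1$, it is enough to show that
\begin{equation}\label{one}
\int_\Omega\min(1,2^k\Phi_I/\lambda)\,\lambda^{p(x)}dx\lesssim\int_I2^{kp(x)}dx\qquad(2^k>\lambda,\ I\in\I(2^k)).
\end{equation}
The term $\chi_I$ in $\Phi_I$ clearly satisfies this bound. For the other terms, define $\omega$ by $2^{-2\omega}=2^{k-2n}/\lambda$. As $2^{k/2}|I|\le\rho(g^*)\le1$, we have $\lambda\le2^{2\omega}$. The intervals $I$ and $I^{j,i}$ lie in the same interval of rank $j$. So for $j\ge j_0$ and $x\in I^{j,i}$,
$$
\lambda^{p(x)}\le\lambda^{p_-(I)}2^{2\Lambda\omega/(j+1)}\lesssim\lambda^{p_-(I)}2^{(\omega-j)_+/2}.
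$$
Hence these terms contribute to \eqref{one} at most a constant times
\begin{align*}
\lambda^{p_-(I)}\sum_{j\ge0}2^{(\omega-j)_+/2}\sum_{i\ge j}\min(2^{-i},2^{j-2\omega})
&\lesssim\lambda^{p_-(I)}\Big(\sum_{j<\omega}(1+\omega-j)2^{(\omega-j)/2}2^{j-2\omega}+\sum_{j\ge\omega}2^{-j}\Big)\\
&\lesssim\lambda^{p_-(I)}2^{-\omega}=|I|\,\lambda^{p_-(I)}(2^k/\lambda)^{1/2}.
\end{align*}
The last expression is at most $|I|\,2^{kp_-(I)}$, because $p_-(I)\ge1/2$. This proves \eqref{one}.
\end{proof}

\section{The maximal Fej\'er operator on $H_{\pp,q}$}\label{s5}

For $0<q\le\infty$ and $\varepsilon>0$, let $J_q=[1/q,1+1/q]$ and
$$
Z(\varepsilon)=\{a(x):\ a(x)-a(x\dotplus e_j)\ge1-\varepsilon\ \text{ for some } j\}.
$$
A set is \emph{$\varepsilon$-separated} if its distinct points are at distance at least $\varepsilon$. We consider the following condition: there is a constant $\Gamma$ such that
\begin{equation}\label{Lq}
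\dist(S,J_q)\,\log_2\#S\le\Gamma
\end{equation}
for every $\varepsilon>0$ and every finite nonempty $\varepsilon$-separated set $S\subset Z(\varepsilon)$. Only small $\varepsilon$ matter, since $\#S\le1+a_+/\varepsilon$. We put $\varepsilon_0=\min(a_-,1)/2$.

\begin{lemma}\label{count}
Assume \eqref{Lq}. Fix $j$, and put $\gamma=1-a+\tau_ja$. Let $\xi\in\{0,1\}$, $B\in\mathbb R$, $h\ge0$ and $\delta>0$. The number of integers $n\ge0$ for which some $y\in\Omega$ satisfies
$$
\gamma(y)\le\varepsilon_0,\qquad n\gamma(y)\le h+1,\qquad|n(a(y)-\xi)-B|\le1,\qquad\dist(a(y),J_q)\ge\delta
$$
is at most $C(h+1)2^{\Gamma/\delta}$, where $C$ depends only on $\pp$.
\end{lemma}

\begin{proof}
The first condition gives $a_-/2\le a(y)-\xi\le a_+$. If $B<2$, then $n$ is bounded. Otherwise $n\approx B$. In this case $a(y)\in Z(\varepsilon)$ with $\varepsilon=C_1(h+1)/B$, and $a(y)=\xi+B/n+O(1/B)$. If two admissible integers differ by at least $C_2(h+1)$, with $C_2$ large, then the corresponding values of $a$ differ by at least $\varepsilon$. Apply \eqref{Lq} to the values belonging to a maximal $C_2(h+1)$-separated set of admissible integers.
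\end{proof}

\begin{theorem}\label{lorentz}
Let $\pp$ satisfy \eqref{log}, and let $0<q\le\infty$.
\begin{enumerate}
\item[(a)] $\sigma^\#$ is bounded from $H_{\pp,q}$ to $L_{\pp,q}$ if and only if $\Delta\le1$ and \eqref{Lq} holds.
\item[(b)] $\sigma_*$ is bounded from $H_{\pp,q}$ to $L_{\pp,q}$ if and only if $p_->1/2$, $\Delta\le1$ and \eqref{Lq} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{general} and Lemmas \ref{reduce} and \ref{nec}, we may assume $\Delta\le1$. We have to show that the operators $R_j$, $j<j_0$, are bounded on $L_{\pp,q}$ if and only if \eqref{Lq} holds. Steps 1--3 prove sufficiency, and Step 4 proves necessity.

\smallskip\noindent\textbf{Step 1: a discrete formulation.}
Fix $j$ and $g\in\G$ with $\|g\|_{\pp,q}<\infty$, and let $\gamma=1-a+\tau_ja\ge0$. On the set $\Omega_0=\{\tau_ja-a\le1-\varepsilon_0\}$, inequality \eqref{key} gives
$$
\|\chi_{\Omega_0}\tau_jg_n\|_\pp\lesssim2^{n(1-\varepsilon_0)}\|g\|_\pp.
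$$
Applying this to level sets gives the same bound in $L_{\pp,q}$. Summing over $n$, we see that $\|\chi_{\Omega_0}R_jg\|_{\pp,q}\lesssim\|g\|_{\pp,q}$.

If $x\notin\Omega_0$, then $\gamma(x\dotplus e_j)<\varepsilon_0$. Consider all pairs $\pi=(k,I)$ such that $k\in\mathbb Z$ and $I\in\I(2^k)$ contains a point $y$ with $\gamma(y)<\varepsilon_0$. Fix such a point for each pair, and attach to $\pi$ the numbers
\begin{gather*}
n=\operatorname{rank}I,\qquad m=k-n,\qquad\alpha=a(y),\qquad\beta=a(y\dotplus e_j),\qquad\gamma=\gamma(y),\\
s=2^{k-n\alpha},\qquad h=\lfloor n\gamma\rfloor,\qquad\eta=\dist(\alpha,J_q).
\end{gather*}
Then $a_-/2\le\alpha-1\le\beta\le\alpha-1/2$ and $2^m|I^j|^\beta=2^{-n\gamma}s$. Outside $\Omega_0$ we have
$$
R_jg\le2\sup_\pi2^m\chi_{I^j}.
$$
Put $c_k=C_02^k\|\chi_{\{g^*>2^k\}}\|_\pp$, so that $\|(c_k)\|_{\ell_q}\approx\|g\|_{\pp,q}$. For a suitable $C_0$, Lemma \ref{union} gives
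\begin{equation}\label{source}
\sum_{\pi:\,k(\pi)=k}(s/c_k)^{1/\alpha}\le1\qquad(k\in\mathbb Z).
\end{equation}

We divide the pairs into two classes. For each class we shall find numbers $b_m$ with $\|(b_m)\|_{\ell_q}\lesssim\|(c_k)\|_{\ell_q}$ such that, for every $m$, either $b_m\ge2^m$ or
\begin{equation}\label{target}
\sum_{\pi:\,m(\pi)=m}(2^{-n\gamma}s/b_m)^{1/\beta}\lesssim1.
\end{equation}
By Lemma \ref{union}, the union $E_m$ of the corresponding intervals $I^j$ then satisfies $2^m\|\chi_{E_m}\|_\pp\lesssim b_m$. So \eqref{levels} finishes the proof of sufficiency. Below, $\kappa=1/(2a_+)$, and $N$ is a fixed number with $\Gamma/N<\min(\kappa q,\kappa/a_+)$.

\smallskip\noindent\textbf{Step 2: the pairs with $\alpha\le1/q+1/2$.}
For such a pair $q<\infty$, $1/\beta\ge q$ and $\eta=(1/q-\alpha)_+$. We group these pairs into blocks on which $m$ is constant. To each block we assign a number $d$ such that
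\begin{equation}\label{block}
\sum_{\pi\in\text{block}}(2^{-n\gamma}s/d)^{1/\beta}\le1.
\end{equation}
Let $b_m^q$ be the sum of $d^q$ over the blocks with the given $m$. Since $1/\beta\ge q$, \eqref{block} implies \eqref{target}. It will remain to check that $\sum d^q\lesssim\sum_kc_k^q$.

Put $u=s/c_k\le1$, and define the integer $r\ge0$ by $2^{-r-1}<u\le2^{-r}$. A pair with $r\eta\le N$ forms a block by itself, with $d=s$. Here $1/\alpha-q\le q\eta$, so $u^q\lesssim u^{1/\alpha}$. By \eqref{source}, these blocks contribute $\lesssim\sum_kc_k^q$.

The pairs with $r\eta>N$ are grouped according to $(k,n,r,h)$, and we take $d=2^{-h-\kappa r}c_k$. Since $\beta/\alpha\le1-\kappa$,
$$
2^{-n\gamma}s/d\le u^{1-\kappa}\le u^{\beta/\alpha}.
$$
Thus \eqref{block} follows from \eqref{source}. For fixed $k,r,h$ we have $|n\alpha-(k-\log_2c_k+r)|\le1$ and $\eta>N/r$. By Lemma \ref{count}, at most $C(h+1)2^{\Gamma r/N}$ values of $n$ occur. These blocks therefore contribute at most
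$$
C\sum_kc_k^q\sum_{r,h\ge0}(h+1)2^{\Gamma r/N}2^{-hq-\kappa rq}\lesssim\sum_kc_k^q.
$$

\smallskip\noindent\textbf{Step 3: the pairs with $\alpha>1/q+1/2$.}
Now $q\ge1/\alpha$ and $\eta=(\alpha-1-1/q)_+$. Suppose first that $q<\infty$. Let $\mu_{k,m}$ be the sum of $(s/c_k)^{1/\alpha}$ over the pairs of this class with given $k$ and $m$, and put
$$
b_m^q=\sum_kc_k^q\mu_{k,m}.
$$
By \eqref{source}, $\sum_m\mu_{k,m}\le1$, and so $\sum_mb_m^q\le\sum_kc_k^q$. Fix $m$ with $b_m<2^m$, and now write $u=s/b_m$. We have
\begin{equation}\label{two}
\sum_{\pi:\,m(\pi)=m}u^q\le1,\qquad\sum_{\pi:\,m(\pi)=m,\ k(\pi)=k}u^{1/\alpha}\le1\quad(k\in\mathbb Z).
\end{equation}
The first inequality holds because $(s/c_k)^q\le(s/c_k)^{1/\alpha}$. The second holds because $b_m\ge c_k\mu_{k,m}^{1/q}$, which gives $u^{1/\alpha}\le(s/c_k)^{1/\alpha}/\mu_{k,m}$.

Define $r\ge0$ again by $2^{-r-1}<u\le2^{-r}$. Since $\beta\ge\alpha-1$ and $b_m<2^m$,
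$$
(2^{-n\gamma}u)^{1/\beta}=2^{-n}(2^m/b_m)^{1/\beta}\le2^{-n}(2^m/b_m)^{1/(\alpha-1)}=u^{1/(\alpha-1)}.
$$
If $r\eta\le N$, the right hand side is $\lesssim u^q$, because $q-1/(\alpha-1)\le q\eta/(\alpha-1)$. By \eqref{two}, these pairs satisfy \eqref{target}.

For the pairs with $r\eta>N$ we use $1/\beta-1/\alpha\ge\kappa/a_+$, which gives
$$
(2^{-n\gamma}u)^{1/\beta}\le2^{-(h+\kappa r)/a_+}u^{1/\alpha}.
$$
For fixed $r$ and $h$ we have $|n(\alpha-1)-(m-\log_2b_m+r)|\le1$. By Lemma \ref{count}, at most $C(h+1)2^{\Gamma r/N}$ values of $n$, and hence of $k=m+n$, occur. By the second inequality in \eqref{two}, these pairs contribute to \eqref{target} at most
$$
C\sum_{r,h\ge0}(h+1)2^{\Gamma r/N}2^{-(h+\kappa r)/a_+}\lesssim1.
$$

If $q=\infty$, take $b_m=\sup_kc_k$. The second inequality in \eqref{two} then follows from \eqref{source}. Every pair has $\eta=\alpha-1\ge a_-/2$, so Lemma \ref{count} gives the bound $C(h+1)$ for all $r$. The last argument therefore applies to all pairs.

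\smallskip\noindent\textbf{Step 4: necessity of \eqref{Lq}.}
Let $\varepsilon\le\varepsilon_0$, and let $S=\{\alpha_1,\dots,\alpha_P\}\subset Z(\varepsilon)$ be $\varepsilon$-separated, with $\eta=\dist(S,J_q)>0$. We must show that $P^\eta\lesssim1$. Only indices $j<j_0$ can occur in the definition of $Z(\varepsilon)$. After dividing $P$ by at most $2j_0$, we may assume that $S$ lies on one side of $J_q$ and that, for a single $j<j_0$,
$$
\alpha_\nu=a(x_\nu),\qquad\beta_\nu:=a(x_\nu\dotplus e_j)\in[\alpha_\nu-1,\alpha_\nu-1+\varepsilon].
$$
In particular, $\alpha_\nu-1\ge a_-/2$. Let $\xi=0$ if $S$ lies to the left of $J_q$, and $\xi=1$ otherwise. For a constant $C_3>\max(a_+^2,\Lambda a_+)$, put
$$
B=\lceil C_3/\varepsilon\rceil,\qquad n_\nu=\lceil B/(\alpha_\nu-\xi)\rceil,\qquad I_\nu=I_{n_\nu}(x_\nu).
$$
The integers $n_\nu$ are distinct, and $n_\nu\approx1/\varepsilon$. By \eqref{osc}, $a$ oscillates by less than $\varepsilon$ on each $I_\nu$, so these intervals are disjoint. For $g=\sum_\nu2^{B+\xi n_\nu}g^{I_\nu}$ we have
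$$
R_jg=\sum_\nu2^{B+(\xi-1)n_\nu}\chi_{I_\nu^j},\qquad
2^{B+\xi n_\nu}|I_\nu|^{\alpha_\nu}\approx1\approx2^{B+(\xi-1)n_\nu}|I_\nu|^{\beta_\nu}.
$$

If $\xi=0$, then $g^*$ has only one nonzero value, and Lemma \ref{union} gives
$$
\|g\|_{\pp,q}\lesssim P^{\max\alpha_\nu}\le P^{1/q-\eta}.
$$
The $P$ nonzero values of $R_jg$ are distinct powers of $2$, so $\|R_jg\|_{\pp,q}\gtrsim P^{1/q}$.

If $\xi=1$, then $\|g\|_{\pp,q}\lesssim P^{1/q}$ by \eqref{levels}. Now $R_jg$ has only one nonzero value, and Lemma \ref{union} gives
$$
\|R_jg\|_{\pp,q}\gtrsim P^{\min\beta_\nu}\ge P^{1/q+\eta}.
$$
In both cases the boundedness of $R_j$ implies $P^\eta\lesssim1$.
\end{proof}

\begin{corollary}
Assume \eqref{log} and $p_->1/2$. If $\Delta<1$, then $\sigma_*$ is bounded from $H_{\pp,q}$ to $L_{\pp,q}$ for all $0<q\le\infty$. If $\Delta=1$, then it is bounded from $H_{\pp,1}$ to $L_{\pp,1}$.
\end{corollary}

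\begin{proof}
For small $\varepsilon$, the set $Z(\varepsilon)$ is empty in the first case and is contained in $J_1=[1,2]$ in the second.
\end{proof}

\begin{example}
Let $1/p(x)=3/2+x/4$ on $[0,1/2)$ and $1/p(x)=1/2+(x-1/2)/4$ on $[1/2,1)$. Then \eqref{log} holds, $p_->1/2$ and $\Delta=1$. So $\sigma_*$ is bounded from $H_\pp$ to $L_\pp$. For small $\varepsilon$ we have $Z(\varepsilon)=[3/2,13/8)$, and \eqref{Lq} holds exactly when this interval lies in $J_q$. Hence $\sigma_*$ is bounded from $H_{\pp,q}$ to $L_{\pp,q}$ if and only if $2/3\le q\le8/5$.
\end{example}

\end{document}
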